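\documentclass[twoside]{article}
\usepackage{latexsym, amssymb, amsmath}
\newtheorem{proc}{Procedure}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newenvironment{pf}{\par\noindent\textit{Proof.}\ }{\hfill$\Box$\par\medskip}
\begin{document}
\title{A short derivation of the perimeter generating \\ function for diagonally convex polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polyomino is diagonally convex if none of its northwest--southeast diagonals has a gap. Fereti\'{c} found the generating function $D(d,x)$ that counts these polyominoes by diagonals and perimeter. He expressed it through three square roots, so that it satisfies an equation of degree eight. His derivation rests on three coupled functional equations and on extensive computer algebra, and his formula fills about eight pages.

We give a proof that can be checked by hand. The polyominoes are arranged in a tree, and one telescoping sum over that tree yields three linear equations in three unknowns, one of which is $D(d,x)$. As a result, $D(d,x)$ is a quotient of two $3\times 3$ determinants with short entries.
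\end{abstract}

\section{Introduction}

Counting polyominoes one layer at a time goes back to Temperley \cite{Temperley}. By the mid-1990s, the perimeter enumeration of column-convex polyominoes was well understood (see \cite{Bousquet}), and so was that of \textit{directed} diagonally convex polyominoes (see \cite{Svrtan}). General diagonally convex polyominoes held out longer, because such a polyomino may fall apart when a layer is removed. They appear as an open problem in the survey of Bousquet-M\'{e}lou and Brak \cite{Brak}. Recurrences for counting them by area were given by Bevan \cite{Bevan}.

The perimeter problem was solved by Fereti\'{c} \cite{Feretic}. He sorted the polyominoes into three classes, wrote down a functional equation for each class, and applied the kernel method with the help of \textit{Maple}. His theorem expresses the generating function $D(d,x)$ through three radicals and nine polynomials, the latter being supplied in a worksheet. He also suggested that a shorter formula might exist. We know of no other proof of his theorem.

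Here we give a short proof and a short formula. The growing procedure is a one-case version of Fereti\'{c}'s, and we prove all that we need about it. The saving comes in the algebra. We attach a label to each of the two ends of the last diagonal, and choose the labels so that a sum over all polyominoes telescopes. This device is a form of the kernel method. It is related to the use of eigenvectors in the vectorial kernel method \cite{Asinowski}, and to Wald's identity for random walks \cite{Wald}. No result of the cited papers is used in the proof.

Sections 2 and 3 contain the definitions and the growing procedure. The telescoping sum is evaluated in Section 4, and it is turned into three equations in Section 5. The theorem comes in Section 6. In Section 7 we compare our derivation with that of \cite{Feretic}.

\section{Definitions}

The cell $(p,q)\in\mathbb{Z}^2$ has \textit{level} $p+q$ and \textit{height} $q-p$. Two cells are \textit{neighbours} (share an edge) exactly when their levels differ by one and their heights differ by one. A \textit{polyomino} is a finite, nonempty, connected set of cells, considered up to translation. Its \textit{perimeter} is the number of edges that belong to exactly one of its cells. Thus half the perimeter is twice the number of cells minus the number of pairs of neighbours.

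The cells of a polyomino on one level, if there are any, form a \textit{diagonal}. The diagonals are ordered by level. A \textit{run} is a nonempty set of cells on one level whose heights are $a,a+2,\ldots,b$. A \textit{diagonally convex polyomino} (DCP) is a polyomino all of whose diagonals are runs.

Suppose that two runs on consecutive levels touch, and that their heights are $a,\ldots,b$ and $a',\ldots,b'$. The cells that have a neighbour in the other run then form a path, with one cell at each height from $\max(a,a')-1$ to $\min(b,b')+1$. We call this path the \textit{zigzag} of the two runs.

The last diagonal of a DCP has an \textit{upper end} and a \textit{lower end}, even if it consists of one cell. The upper end is \textit{open} if the last diagonal reaches higher than the preceding diagonal. The lower end is \textit{open} if the last diagonal reaches lower than the preceding diagonal. An end that is not open is \textit{closed}. (Open ends are the ``noses'' of \cite{Feretic}.) For the one-cell polyomino, which we call the \textit{root}, we declare the upper end open and the lower end closed.

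Throughout, $t=x^2$. A DCP $P$ with $k$ diagonals and perimeter $2\ell$ has weight $w(P)=d^kt^\ell$. Let $m(P)$ be the size of its last diagonal, and let $n(P)$ be its number of open ends. Summing over all DCPs, we put
\[
D=D(d,x)=\sum_P w(P),\qquad X=t+\sum_P m(P)w(P),\qquad Y=\frac{t}{d}\sum_P n(P)w(P).
\]
Only finitely many polyominoes have a given perimeter, so these are formal power series in $t$. Our goal is $D$; the series $X$ and $Y$ are auxiliary. From now on, a \textit{power series} is a formal power series in $t$ over the algebraic closure of $\mathbb{Q}(d)$.

\section{One polyomino growing procedure}

A \textit{move} is a pair of integers $(e,j)$ of one of the following three kinds.

\begin{center}
\begin{tabular}{l|c|c|c|c}
kind & $j$ & $e$ & new end & cost \\ \hline
retreat & $j\le 0$ & $0$ & closed & $1$ \\
opening advance & $j\ge 1$ & $j-1$ & open & $t^{2j-1}$ \\
closing advance & $j\ge 1$ & $j$ & closed & $t^{2j}$
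\end{tabular}
\end{center}

\noindent In other words, $e\geq 0$, $j\le e+1$, and $j\ge e$ whenever $e>0$.

\begin{proc}
Let $P$ be a DCP whose last diagonal has $m$ cells, with heights $a,\ldots,b$.
\begin{enumerate}
\item Choose a move $(e,j)$ for the upper end and a move $(e',j')$ for the lower end, so that
\begin{equation}\label{fit}
j\ge 1-m,\qquad j'\ge 1-m,\qquad j+j'\ge 2-m.
\end{equation}
At a closed end, the first coordinate of the move must be zero.
\item Prolong the last diagonal by $e$ extra cells upwards and $e'$ extra cells downwards.
\item On the next level, add a new diagonal with heights $a+1-2j',\ldots,b-1+2j$.
\end{enumerate}
The result is called a child of $P$.
\end{proc}

The new diagonal has $m-1+j+j'$ cells. Conditions (\ref{fit}) say precisely that it is nonempty and touches $P$.

\begin{lem}\label{tree}
Every child $Q$ of a DCP $P$ is a DCP. Its ends are as shown in the table, and $w(Q)/w(P)$ is $d$ times the product of the two costs. Every DCP other than the root arises from exactly one DCP and exactly one pair of moves.
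\end{lem}

\begin{pf}
The new diagonal touches $P$. The inequalities that define a move therefore ensure that the zigzag of the last two diagonals of $Q$ contains all the added cells, as well as a cell of $P$. Hence $Q$ is a DCP. Its upper end is open exactly when $j=e+1$, and similarly for the lower end.

The extra cells lie beyond open ends, so they have no neighbours in $P$. Each cell of the new diagonal has two neighbours on the preceding level, except that one neighbour is missing at each open end of $Q$. So half the perimeter grows by
\[
2[e+e'+m(Q)]-[2m(Q)-n(Q)]=2e+2e'+n(Q),
\]
in agreement with the costs.

Conversely, let $Q$ be any DCP other than the root. If $Q$ has two diagonals, let $P$ be the lowest cell of the first one. If $Q$ has $k\ge 3$ diagonals, obtain $P$ by deleting diagonal $k$ and those cells of diagonal $k-1$ that have no neighbour in diagonal $k-2$. This is the only possible parent of $Q$: extra cells have no neighbour on the preceding level, whereas every cell in the last diagonal of a DCP other than the root has one.

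We check that $P$ is a DCP when $k\ge3$. What remains of diagonal $k-1$ is a run, and its cells are joined within $P$ by a zigzag. A path in $Q$ can leave and re-enter $P$ only at that run, so $P$ is connected.

Now let $k\geq 2$ be the number of diagonals of $Q$. Let $b$ be the greatest height in the last diagonal of $P$, let $e$ cells of that level have been deleted above $b$, and let $b-1+2j$ be the greatest height in diagonal $k$. Every cell of diagonal $k$ has a neighbour in diagonal $k-1$, so $j\le e+1$. Suppose that $e>0$. The deleted cell of height $b+2e$ must have a neighbour in diagonal $k$, so $j\ge e$. Moreover, the upper end of $P$ is open. For $k=2$ this is our convention, and for $k\geq3$ it holds because diagonal $k-2$ misses the height $b+1$ and hence ends at $b-1$. Thus $(e,j)$ is a permitted move. The lower end is treated in the same way, with $e'=0$ if $k=2$. Finally, $Q$ is connected and the deleted cells of diagonal $k-1$ do not touch $P$. So diagonal $k$ touches $P$, which gives (\ref{fit}).
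\end{pf}

\section{The linear relation}

Call a triple $(z,\theta,\theta')$ of power series \textit{admissible} if
\begin{equation}\label{K}
dz\theta\theta'=(z-1)^2\neq 0
\end{equation}
and both $\theta$ and $\theta'$ satisfy the equation
\begin{equation}\label{E}
(1-t^2z)\,\theta(\theta-1)=t(z-1)(\theta-t^2).
\end{equation}

\begin{lem}\label{key}
If $(z,\theta,\theta')$ is admissible and $\rho=(\theta+\theta')/2$, then
\begin{equation}\label{rel}
(z-1)X+\frac{dt(z\rho-1)}{1-t^2z}\,Y+(2\rho-1)D=t(z-1)\rho.
\end{equation}
\end{lem}

\begin{pf}
Put $\lambda=z\theta/(z-1)$. Give the upper end of a DCP $P$ the \textit{label}
\[
\tau=\theta=\lambda\,\frac{z-1}{z}\quad\mbox{if closed},\qquad
\tau=\frac{\theta-t^2}{1-t^2z}=\lambda\,\frac{\theta-1}{tz}\quad\mbox{if open}.
\]
The last equality is (\ref{E}). Define $\lambda'$ and the label $\tau'$ of the lower end in the same way, using $\theta'$. By (\ref{K}), $d\lambda\lambda'=z$. Write $m=m(P)$ and $\phi(P)=z^m\tau\tau'$. We claim that
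\begin{equation}\label{step}
\sum_{Q\ \mathrm{child\ of}\ P} w(Q)\phi(Q)=w(P)\phi(P)-w(P)\,[\tau+\tau'-1+m(z-1)].
\end{equation}

Let the \textit{value} of an upper move be its cost, times $z^j$, times the label of the new end, divided by $\lambda$. Define the value of a lower move likewise. By Lemma \ref{tree} and $d\lambda\lambda'=z$, the term $w(Q)\phi(Q)$ equals $w(P)z^m$ times the product of the two values. The values of a retreat, an opening advance and a closing advance are, respectively,
\[
z^j(1-z^{-1}),\qquad (t^2z)^{j-1}(\theta-1),\qquad (t^2z)^{j-1}t^2(z-1).
\]
A closed end permits just one advance, of value $\theta-1$. At an open end, the values of the advances add up to
\[
\frac{\theta-1+t^2(z-1)}{1-t^2z}=\frac{\theta-t^2}{1-t^2z}-1.
\]
So in both cases the advances have total value $\tau-1$.

If both ends advance, (\ref{fit}) holds automatically. If just one end retreats, (\ref{fit}) permits the retreats with $1-m\le j\le 0$, whose total value is $1-z^{-m}$. If both ends retreat and $j=-i$, then the permitted lower retreats have total value $1-z^{i+1-m}$. Hence the pairs of retreats contribute
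\[
\sum_{i=0}^{m-1}z^{-i}(1-z^{-1})(1-z^{i+1-m})=1-z^{-m}-m(z-1)z^{-m}.
\]
Altogether, the left-hand side of (\ref{step}) is $w(P)$ times
\[
z^m(\tau-1)(\tau'-1)+(z^m-1)(\tau+\tau'-2)+(z^m-1)-m(z-1),
\]
and this proves (\ref{step}).

Now sum (\ref{step}) over all $P$. The sums converge formally, since every $\phi(P)$ is a power series. By Lemma \ref{tree}, all terms $w\phi$ cancel except that of the root. Therefore
\[
\sum_P w(P)\,[\tau+\tau'-1+m(z-1)]
=dt^2z\cdot\lambda\,\frac{\theta-1}{tz}\cdot\lambda'\,\frac{z-1}{z}=t(z-1)(\theta-1).
\]
Average this identity with the one for the admissible triple $(z,\theta',\theta)$. Every closed label becomes $\rho$, every open label becomes
\[
\frac{\rho-t^2}{1-t^2z}=\rho+\frac{t^2(z\rho-1)}{1-t^2z},
\]
and the right-hand side becomes $t(z-1)(\rho-1)$. Adding $t(z-1)$ to both sides gives (\ref{rel}).
\end{pf}

\section{From one relation to three equations}

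Equation (\ref{E}) is quadratic in $\theta$:
\begin{equation}\label{E2}
(1-t^2z)\theta^2-(1-t)(1+tz)\theta+t^3(z-1)=0.
\end{equation}
So we can take for $\theta$ and $\theta'$ either its two roots, or one root twice. The first choice will give one equation, and the second will give two.

\subsection{The radicals}

Let $U=(1+t)^2+dt^3$ and $V=2U-4t+d(1-t)^2$. Define
\begin{equation}\label{R}
\begin{gathered}
R_1=\sqrt{(1+t^2-dt^3)^2-4t^2},\\
R_2=\sqrt{U^2-4tV},\qquad R_3=\sqrt{V^2-(U-R_2)^2},
\end{gathered}
\end{equation}
as power series with constant terms $1$, $1$ and $2+d$. Further, put
\begin{equation}\label{par}
\begin{aligned}
\zeta&=\frac{2}{1+t^2-dt^3+R_1}, &\qquad \eta&=\frac{(1-t)(1+t\zeta)}{2(1-t^2\zeta)},\\
r&=\frac{U-R_2}{t(V+R_3)}, & s&=\frac{(1-t)r}{1-tr}.
\end{aligned}
\end{equation}
Since $U-R_2=4tV/(U+R_2)$, these are power series. At $t=0$ we have $\zeta=r=s=1$ and $\eta=1/2$. We shall use three identities:
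\begin{align}
(\zeta-1)(1-t^2\zeta)&=dt^3\zeta, \label{idz}\\
s-r&=tr(s-1), \label{ids}\\
r-1-dts^2&=t^2r(r-1-dt). \label{idr}
\end{align}
The first follows from the quadratic formula, and the second restates the definition of $s$. For the third, note that $tr=(U-R_2)/(V+R_3)=(V-R_3)/(U-R_2)$. Hence
\[
\gamma:=tr+\frac{1}{tr}=\frac{2V}{U-R_2}=\frac{U+R_2}{2t}.
\]
So $t\gamma^2-U\gamma+V=0$, that is, $(\gamma-2)(U-2t-t\gamma)=d(1-t)^2$. But
\[
\gamma-2=\frac{(1-tr)^2}{tr}=\frac{(1-t)^2r}{ts^2}.
\]
Therefore $r(U-2t-t\gamma)=dts^2$, which is (\ref{idr}).

\subsection{Two different roots}

Take $z=\zeta$. At $t=0$, equation (\ref{E2}) reads $\theta^2-\theta=0$, so its two roots $\theta$ and $\theta'$ are power series. Their mean is $\eta$, and their product is $t^3(\zeta-1)/(1-t^2\zeta)$. By (\ref{idz}), the triple is admissible.

Multiply (\ref{rel}) by $t^2/(\zeta-1)$. Using (\ref{idz}) and $2\eta-1=t(\zeta-1)/(1-t^2\zeta)$, we get
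\begin{equation}\label{eq1}
t^2X+\Bigl(\eta-\frac1\zeta\Bigr)Y+\frac{t^3}{1-t^2\zeta}\,D=t^3\eta.
\end{equation}

\subsection{One root taken twice}

At $t=0$, the equation $d\omega^2=ds\omega+r$ has two distinct nonzero roots. So it has two distinct roots that are invertible power series. Let $\omega$ be either of them, and put
\[
z=d\omega^2=ds\omega+r,\qquad \theta=\theta'=\frac{z-1}{d\omega}.
\]
Then (\ref{K}) holds; note that $z-1$ has the same nonzero constant term as $d\omega$. The left-hand side of (\ref{E2}), multiplied by $dz/(z-1)$, is
\begin{multline*}
(z-1)(1-t^2z)-(1-t)(1+tz)d\omega+dt^3z\\
=\frac1r\,(z-ds\omega-r)(1-dts\omega-t^2rz)=0.
\end{multline*}
(To check the factorization, expand it using $d\omega^2=z$, and apply (\ref{ids}) and (\ref{idr}).) So the triple is admissible, with $\rho=\theta$.

Next we write the coefficients of (\ref{rel}) as linear functions of $\omega$. Since $1/(d\omega)=(\omega-s)/r$, we have
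\begin{gather*}
z-1=ds\omega+r-1,\qquad \theta=\omega-\frac{1}{d\omega}=\frac{(r-1)\omega+s}{r},\\
(z-1)\theta=\Bigl[ds^2+\frac{(r-1)^2}{r}\Bigr]\omega+s\Bigl(r-\frac1r\Bigr).
\end{gather*}
By (\ref{ids}), $\theta-1=(r-1)\omega/r+t(s-1)$. Hence, by (\ref{E}),
\[
\frac{\theta-t^2}{1-t^2z}=\frac{\theta-1}{dt\omega}=\frac{r-1}{dtr}+\frac{(s-1)(\omega-s)}{r}.
\]
Subtract $\theta$, multiply by $d/t$, and apply (\ref{ids}) and (\ref{idr}). This gives
\[
\frac{dt(z\theta-1)}{1-t^2z}=\frac{d(s-r)}{tr}\,\omega+\frac{r-1-dts^2}{t^2r}=d(s-1)\omega+r-1-dt.
\]

Relation (\ref{rel}) is now linear in $\omega$, and it holds for two different values of $\omega$. We may therefore compare the coefficients of $\omega^1$ and of $\omega^0$:
\begin{align}
dsX+d(s-1)Y+\Bigl(2-\frac2r\Bigr)D&=t\Bigl[ds^2+\frac{(r-1)^2}{r}\Bigr], \label{eq2}\\
(r-1)X+(r-1-dt)Y+\Bigl(\frac{2s}{r}-1\Bigr)D&=ts\Bigl(r-\frac1r\Bigr). \label{eq3}
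\end{align}

\section{The final result}

\begin{theo}
Let $t=x^2$, and let $R_1,R_2,R_3$ and $\zeta,\eta,r,s$ be given by (\ref{R}) and (\ref{par}).

\textup{(a)} The generating function for DCPs by diagonals and perimeter is
\begin{equation}\label{main}
D(d,x)=t\cdot
\frac{\begin{vmatrix}
t^2 & \eta-1/\zeta & t^2\eta\\
ds & d(s-1) & ds^2+(r-1)^2/r\\
r-1 & r-1-dt & s(r-1/r)
\end{vmatrix}}
{\begin{vmatrix}
t^2 & \eta-1/\zeta & t^3/(1-t^2\zeta)\\
ds & d(s-1) & 2-2/r\\
r-1 & r-1-dt & 2s/r-1
\end{vmatrix}}\;.
\end{equation}

\textup{(b)} There are polynomials $\Delta\neq0$, $L$, $L_1$, $L_2$, $L_{1,2}$, $L_3$, $L_{1,3}$, $L_{2,3}$, $L_{1,2,3}$ in $d$ and $x$ such that
\begin{equation}\label{long}
\begin{split}
D(d,x)={}&\frac{L+L_1R_1+L_2R_2+L_{1,2}R_1R_2}{4x^2\Delta}\\
&-\frac{(L_3+L_{1,3}R_1+L_{2,3}R_2+L_{1,2,3}R_1R_2)\,R_3}{4x^2(1-x^2)[2+d-2dx^2+(2+d)x^4+2dx^6]\Delta}.
\end{split}
\end{equation}
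They are unique up to a common factor, and are obtained by rationalizing the denominator of (\ref{main}). The series $D(d,x)$ satisfies an algebraic equation of degree eight over $\mathbb{Q}(d,x)$.
\end{theo}

\begin{pf}
(a) At $t=0$, the coefficients on the left-hand sides of (\ref{eq1}), (\ref{eq2}) and (\ref{eq3}) are $(0,-1/2,0)$, $(d,0,0)$ and $(0,0,1)$. So the determinant of the system is nonzero, and Cramer's rule gives (\ref{main}).

(b) Let $K=\mathbb{Q}(d,x)$. By (a), $D$ lies in $K(R_1,R_2,R_3)$. We show that this field has degree eight over $K$. As polynomials in $d$, the radicands $R_1^2$ and $R_2^2$ are different quadratics with the same leading coefficient $t^6$. Their discriminants, $16t^8$ and $16t^2(1-t)^4(1-t^2)$, are nonzero. So none of $R_1^2$, $R_2^2$ and $R_1^2R_2^2$ is a square in $K$, and $K(R_1,R_2)$ has degree four. If $R_3$ lay in $K(R_1,R_2)$, then the norm of $R_3^2$ down to $K(R_1)$, namely
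\[
[V^2-(U-R_2)^2][V^2-(U+R_2)^2]=d(1-t)^2V^2[4U+d(1-t)^2],
\]
would be a square in $K(R_1)$. This is impossible. Indeed, the norm has a simple zero at $d=0$, while $K(R_1)$ embeds in $\mathbb{Q}(x)((d))$ because $R_1^2=(1-t^2)^2$ at $d=0$.

Thus the eight products $R_1^iR_2^jR_3^k$, with $i,j,k\in\{0,1\}$, form a basis of the field over $K$. Formula (\ref{long}) is the expansion of $D$ in this basis, with $\Delta$ chosen to clear the denominators. This gives existence and uniqueness. To obtain the expansion, write (\ref{main}) as a simple fraction. Then multiply its numerator and denominator by the conjugate of the current denominator, successively under $R_3\mapsto-R_3$, $R_2\mapsto-R_2$ and $R_1\mapsto-R_1$. Finally, $D$ is a root of the characteristic polynomial of multiplication by $D$, which has degree eight.
\end{pf}

\section{Comparison to the earlier derivation}

Multiplying out the radicands in (\ref{R}), we find
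\begin{align*}
R_1^2={}&1-2x^4-2dx^6+x^8-2dx^{10}+d^2x^{12},\\
R_2^2={}&1-(4+4d)x^2+(6+8d)x^4-(4+2d)x^6+(1-4d)x^8+2dx^{10}+d^2x^{12},\\
R_3^2={}&2+4d+d^2-(4d+4d^2)x^2+(6d^2-4)x^4+(2+4d-7d^2)x^8\\
&+(4d+4d^2)x^{10}+2d^2x^{12}+(2+4x^2+2x^4+2dx^6)R_2.
\end{align*}
These are Fereti\'{c}'s radicals, and (\ref{long}) is the formula of \cite[Theorem 1]{Feretic}. We have not expanded the nine polynomials or consulted the worksheet that lists them. By the uniqueness in part (b), formula (\ref{main}) determines all their ratios, and so it carries the same information as the eight-page formula.

The derivation in \cite{Feretic} starts from three functional equations, two of which are stated without proof. Computer elimination leads to a kernel of degree six in $z$, which turns out to have a quadratic factor and a quartic factor. Section 5 accounts for this splitting. The quadratic factor arises when the two ends use different roots of (\ref{E2}), and the quartic factor arises when they use the same root. With $d^2$ in place of $d$, our $\zeta$ is the root $z_2$ of \cite{Feretic}, and the two values of $d\omega^2$ are the roots $z_4$ and $z_6$. The factorization in Subsection 5.3 reflects the symmetry of the quartic that was observed there.

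We close with two checks, which are not part of the proof. For $d=1$, identities (\ref{ids}) and (\ref{idr}) give
\begin{align*}
r&=1+t+2t^2+7t^3+30t^4+132t^5+603t^6+\ldots,\\
s&=1+t+3t^2+11t^3+46t^4+202t^5+924t^6+\ldots,
\end{align*}
and the three linear equations then give
\[
D(1,x)=x^4+2x^6+7x^8+28x^{10}+122x^{12}+556x^{14}+\ldots,
\]
as in \cite{Feretic}. Also, at $d=1$ and $t=0.1$, formula (\ref{main}) has the value $0.01320896\ldots$, while the nineteen terms printed in \cite{Feretic} add up to $0.01320895\ldots$. The difference, about $10^{-8}$, is of the size of the last of those terms.

\begin{thebibliography}{9}

\bibitem{Asinowski} A. Asinowski, A. Bacher, C. Banderier and B. Gittenberger, Analytic combinatorics of lattice paths with forbidden patterns, the vectorial kernel method, and generating functions for pushdown automata, \textit{Algorithmica} \textbf{82} (2020), 386--428.

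\bibitem{Bevan} D. Bevan, Entry A187276 in \textit{The On-Line Encyclopedia of Integer Sequences} (2011), https://oeis.org/A187276.

\bibitem{Bousquet} M. Bousquet-M\'{e}lou, A method for the enumeration of various classes of column-convex polygons, \textit{Discrete Math.} \textbf{154} (1996), 1--25.

\bibitem{Brak} M. Bousquet-M\'{e}lou and R. Brak, Exactly solved models, in: A. J. Guttmann (ed.), \textit{Polygons, Polyominoes and Polycubes}, Springer, 2009, Chapter 3; arXiv:0811.4415.

\bibitem{Feretic} S. Fereti\'{c}, The perimeter generating function for nondirected diagonally convex polyominoes, arXiv:1907.09409 (2019). See also https://oeis.org/A269228.

\bibitem{Svrtan} S. Fereti\'{c} and D. Svrtan, Combinatorics of diagonally convex directed polyominoes, \textit{Discrete Math.} \textbf{157} (1996), 147--168.

\bibitem{Temperley} H. N. V. Temperley, Combinatorial problems suggested by the statistical mechanics of domains and of rubber-like molecules, \textit{Phys. Rev.} \textbf{103} (1956), 1--16.

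\bibitem{Wald} A. Wald, On cumulative sums of random variables, \textit{Ann. Math. Statist.} \textbf{15} (1944), 283--296.

\end{thebibliography}

\end{document}
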